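\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\title{An elementary proof of a criterion\\ for containing $\ell_p$ or $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\newtheorem*{thma}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Androulakis--Kalton--Tcaciuc
criterion for a Banach space to contain $\ell_p$ or $c_0$. It needs neither
Gowers' block Ramsey theorem nor Krivine's theorem.
\end{abstract}

\section{Introduction}

The spaces $\ell_p$ and $c_0$ can be recognized by their homogeneity. By a
theorem of Zippin \cite{Z}, their unit vector bases are, up to equivalence,
the only normalized bases equivalent to all their normalized block bases.
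Later criteria concern vectors chosen freely from infinite-dimensional
subspaces $E_1,\dots,E_n$, one from each. Figiel, Frankiewicz, Komorowski and
Ryll-Nardzewski \cite{FFKR} obtained an asymptotic-$\ell_p$ subspace when every
subspace contains arbitrarily long such families whose normalized choices are
uniformly equivalent to the basis of $\ell_p^n$. Tcaciuc \cite{Tc} showed that
the choices need only be uniformly equivalent to one another; see also
\cite{FR}. Using infinite families, Androulakis, Kalton and Tcaciuc
\cite[Theorem 4]{AKT} obtained $\ell_p$ or $c_0$ itself. (Comparability is
defined in Section \ref{results}.)

\begin{thma}[AKT]
If a comparable pair of sequences of closed infinite-dimensional subspaces can
be found inside each closed infinite-dimensional subspace of a separable
Banach space $X$, then $c_0$ or some $\ell_p$, $1\le p<\infty$, embeds in $X$.
\end{thma}

The proof in \cite{AKT} takes $p$ from Krivine's theorem \cite{K}. It then
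applies Gowers' block Ramsey theorem \cite{G} to place copies of $\ell_p^n$
across prescribed subspaces, which gives an upper $\ell_p$-estimate for one
member of a comparable pair and a lower one for the other. Further
applications of Gowers' theorem produce a block basis with both estimates.
Rosendal \cite{R} has simplified the proof of Gowers' theorem, but with his
proof this route still requires games, a reduction to block subspaces and
Krivine's theorem.

In Theorem \ref{main} we prove the result from the definitions, with no bases
or games. We keep from \cite{AKT} the plan of combining an upper and a lower
estimate. Since only one sequence of vectors has to satisfy both, a direct
induction combines them (Lemma \ref{select}). The exponent $p$ is read off from
the best upper and lower bounds for sums of $n$ vectors, which are
submultiplicative and supermultiplicative in $n$, respectively. In Theorem
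\ref{tail} we show that the other criterion of \cite{AKT}, on tail equivalent
sequences, follows from the first by Baire's theorem, even without uniform
constants.

The techniques have precedents. Lemma \ref{stable} is a standard
diagonalization, and the induction in Lemma \ref{select} adapts the method of
Maurey's proof of Gowers' dichotomy \cite{M}; related selection arguments are
in \cite{FFKR} and \cite{FK}. The passage from multiplicative inequalities to
a power $n^{1/p}$, and from there to the $\ell_p$-norm, follows Zippin
\cite{Z} and goes back to Bohnenblust \cite{B}. Our contribution is to observe
that this computation can be carried out on sequences of subspaces, and that
Lemma \ref{select} both supplies the inequality it needs and finishes the
proof.

\section{The main results}\label{results}

Banach spaces are real or complex and infinite-dimensional, and
\emph{subspace} means closed infinite-dimensional subspace. A \emph{system} in
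$X$ is any sequence $\cE=(E_j)_{j=1}^\infty$ of subspaces of $X$; no
independence is assumed. A property of systems is \emph{hereditary} if it is
preserved whenever each $E_j$ is replaced by a subspace of $E_j$.

\begin{lem}\label{stable}
Let $P_1,P_2,\dots$ be hereditary properties of systems in $X$. Then $X$ has a
subspace $Y$ such that, for each $i$, if some system in $Y$ has $P_i$, then
every subspace of $Y$ contains a system with $P_i$.
\end{lem}

\begin{proof}
Put $Y_0=X$. Let $Y_i$ be a subspace of $Y_{i-1}$ containing no system with
$P_i$ if there is one, and let $Y_i=Y_{i-1}$ otherwise. Let $Y$ be the closed
span of linearly independent vectors $y_i\in Y_i$, $i\ge1$. Since
$Y\subseteq Y_i+\operatorname{span}\{y_1,\dots,y_{i-1}\}$, the intersection
$Z\cap Y_i$ is infinite-dimensional for every subspace $Z$ of $Y$. If a system
$(E_j)_j$ in $Y$ has $P_i$, so does $(E_j\cap Y_i)_j$. Hence the second case
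occurred at step $i$, and $Z\cap Y_i$ contains a system with $P_i$ for every
subspace $Z$ of $Y$.
\end{proof}

The next lemma merges an upper and a lower estimate that hold on different
systems.

\begin{lem}\label{select}
Let $X$ be separable, let $\alpha,\beta\in\mathbb R$, and let $A$ be a set of
finitely supported scalar sequences with entries of modulus at most $1$.
Suppose that every subspace of $X$ contains systems $\cE$ and $\cF$ such that
\[
 \Big\|\sum_j a_jx_j\Big\|\le\alpha
 \quad\text{and}\quad
 \Big\|\sum_j a_jy_j\Big\|\ge\beta
\]
for all $a\in A$ and all unit vectors $x_j\in E_j$, $y_j\in F_j$. Then for
every $\veps>0$ there are unit vectors $z_1,z_2,\dots$ in $X$ with
\[
 \beta-\veps\le\Big\|\sum_j a_jz_j\Big\|\le\alpha+\veps\qquad(a\in A).
\]
\end{lem}

\begin{proof}
Let $D$ be a countable dense subset of the unit sphere of $X$, and put
$\veps_n=(1-2^{-n})\veps$. For $n\ge0$ and $s=(z_1,\dots,z_n)\in D^n$, call a
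system $\cE$ \emph{upper for $s$} if
\[
 \Big\|\sum_{j\le n}a_jz_j+\sum_{j>n}a_jx_j\Big\|\le\alpha+\veps_n
\]
for all $a\in A$ and all unit vectors $x_j\in E_j$, $j>n$. Call it \emph{lower
for $s$} if all these norms are at least $\beta-\veps_n$. These are countably
many hereditary properties; let $Y$ be given by Lemma \ref{stable}.

By hypothesis, $Y$ contains an upper and a lower system for the empty tuple.
Suppose it contains both for $s=(z_1,\dots,z_n)$, and let $\cE$ be the upper
one. By the choice of $Y$, there is a lower system $\cF$ for $s$ \emph{inside
$E_{n+1}$}. Take a unit vector $x\in F_{n+1}\subseteq E_{n+1}$, and choose
$z_{n+1}\in D$ with $\|z_{n+1}-x\|\le\veps_{n+1}-\veps_n$. By the triangle
inequality, $\cE$ is upper and $\cF$ is lower for $(z_1,\dots,z_{n+1})$. This
defines $(z_j)$ inductively. For $a\in A$, the conclusion follows by taking
$n$ beyond the support of $a$.
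\end{proof}

Following \cite{AKT}, we say that $\cE$ is \emph{$C$-dominated} by $\cF$,
written $\cE\prec_C\cF$, if
\[
 \|x_1+\dots+x_n\|\le C\|y_1+\dots+y_n\|
\]
for all $n$ and all $x_j\in E_j$, $y_j\in F_j$ with $\|x_j\|=\|y_j\|$. Two
systems are \emph{comparable} if one of them is $C$-dominated by the other for
some $C$.

For a system $\cE$ and $a=(a_1,\dots,a_n)\in[0,\infty)^n$, set
\begin{align*}
 U_\cE(a)&=\sup\{\|x_1+\dots+x_n\|: x_j\in E_j,\ \|x_j\|\le a_j\},\\
 L_\cE(a)&=\inf\{\|x_1+\dots+x_n\|: x_j\in E_j,\ \|x_j\|\ge a_j\}.
\end{align*}
Both functions are positively homogeneous and nondecreasing in each $a_j$.
If $x_j\in E_j$ and $\|x_j\|\le\|y_j\|$, then $x_j$ is a convex combination of
two vectors of $E_j$ of norm $\|y_j\|$. So, by convexity of the norm,
\begin{equation}\label{dom}
 \cE\prec_C\cF\quad\Longrightarrow\quad U_\cE\le C\,L_\cF .
\end{equation}
We write $\one_n$ for the $n$-tuple $(1,\dots,1)$.

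\begin{theo}\label{main}
If every subspace of a Banach space $X$ contains two comparable systems, then
$c_0$ or some $\ell_p$, $1\le p<\infty$, embeds in $X$.
\end{theo}

\begin{proof}
\emph{Step 1: two numerical sequences.} We may assume that $X$ is separable.
Apply Lemma \ref{stable} to the hereditary properties
\[
 (E_{2j-1})_j\prec_C(E_{2j})_j,\qquad U_\cE(\one_n)<r,\qquad L_\cE(\one_n)>r,
\]
where $C,n\in\mathbb N$ and $r\in\mathbb Q$, and replace $X$ by the resulting
subspace. Interlacing two comparable systems gives a system with the first
property for some $C$. With this $C$, now fixed, every subspace therefore
contains a pair $\cE\prec_C\cF$. By the other two families of properties, the
numbers
\[
 u(n)=\inf_\cE U_\cE(\one_n),\qquad l(n)=\sup_\cE L_\cE(\one_n)
\]
are the same whether $\cE$ ranges over the systems in $X$ or over those in any
given subspace. Clearly $u$ is nondecreasing, $1\le u(n)\le n$ and $l(1)=1$.
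Moreover,
\begin{equation}\label{lu}
 l(n)\le u(n)\le C\,l(n).
\end{equation}
The second inequality follows from \eqref{dom}. For the first, Lemma
\ref{select} applies with $A=\{\one_n\}$ and any $\alpha>u(n)$, $\beta<l(n)$,
and gives $\beta\le\alpha$.

\medskip\noindent\emph{Step 2: the exponent.} For every system $\cE$ and all
positive integers $k_1,\dots,k_n$ with sum $k$,
\begin{equation}\label{block}
 u(k)\le U_\cE\big(u(k_1),\dots,u(k_n)\big),\qquad
 l(k)\ge L_\cE\big(l(k_1),\dots,l(k_n)\big).
\end{equation}
Indeed, given $t>1$, choose inside each $E_j$, $j\le n$, a system $\cG^j$ with
$U_{\cG^j}(\one_{k_j})\le t\,u(k_j)$. Let $\cG$ be a system that begins with
the first $k_1$ terms of $\cG^1$, then the first $k_2$ terms of $\cG^2$, and
so on. Splitting a sum of $k$ vectors into these $n$ groups gives
\[
 u(k)\le U_\cG(\one_k)\le t\,U_\cE\big(u(k_1),\dots,u(k_n)\big).
\]
If instead we choose $\cG^j$ with $L_{\cG^j}(\one_{k_j})\ge t^{-1}l(k_j)$, the
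same splitting gives
$l(k)\ge L_\cG(\one_k)\ge t^{-1}L_\cE(l(k_1),\dots,l(k_n))$. Letting $t\to1$
proves \eqref{block}.

Taking all the $k_j$ equal to $m$ in \eqref{block} and optimizing over $\cE$,
we get $u(mn)\le u(m)u(n)$ and $l(mn)\ge l(m)l(n)$. Hence, for $m,n\ge2$ and
positive integers $i,j$ with $m^i\le n^j$,
\[
 l(m)^i\le l(m^i)\le u(m^i)\le u(n^j)\le u(n)^j .
\]
Letting $j/i$ decrease to $\log m/\log n$ yields $\log_m l(m)\le\log_n u(n)$.
Thus $\theta=\inf_{n\ge2}\log_n u(n)$ lies in $[0,1]$ and, in view of
\eqref{lu}, satisfies
\begin{equation}\label{power}
 C^{-1}n^\theta\le l(n)\le n^\theta\le u(n)\le Cn^\theta\qquad(n\ge1).
\end{equation}
Put $p=1/\theta\in[1,\infty]$.

\medskip\noindent\emph{Step 3: the embedding.} Let $\cE\prec_C\cF$. We claim
that for all scalars $a_1,\dots,a_n$ and all unit vectors $x_j\in E_j$,
$y_j\in F_j$,
\begin{equation}\label{est}
 \Big\|\sum_{j=1}^n a_jx_j\Big\|\le C^2\|a\|_p,\qquad
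 \Big\|\sum_{j=1}^n a_jy_j\Big\|\ge C^{-2}\|a\|_p .
\end{equation}
Absorbing scalars of modulus one into the vectors, we may assume $a_j\ge0$.
The two left-hand sides are then at most $U_\cE(a)$ and at least $L_\cF(a)$,
respectively. If $p=\infty$, then $l(n)\le1$, and the claim follows from
\[
 \|a\|_\infty\le U_\cE(a)\le C\,L_\cF(a)\le C\,l(n)\|a\|_\infty
 \le C\|a\|_\infty .
\]
If $p<\infty$, then by continuity and homogeneity of \eqref{est} it suffices
to treat $a_j=k_j^\theta$ with positive integers $k_j$. Let $k=\sum k_j$, so
that $\|a\|_p=k^\theta$. By \eqref{dom}, \eqref{block} and \eqref{power},
\begin{gather*}
 U_\cE(a)\le C\,L_\cF(a)\le C^2L_\cF\big(l(k_1),\dots,l(k_n)\big)
   \le C^2l(k)\le C^2k^\theta,\\
 k^\theta\le u(k)\le U_\cE\big(u(k_1),\dots,u(k_n)\big)
   \le C\,U_\cE(a)\le C^2L_\cF(a).
\end{gather*}
This proves the claim.

Every subspace contains a pair $\cE\prec_C\cF$. So Lemma \ref{select} applies
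to the set $A$ of all finitely supported $a$ with $\|a\|_p=1$, with
$\alpha=C^2$, $\beta=C^{-2}$ and $\veps=\beta/2$. The resulting sequence
$(z_j)$ is equivalent to the unit vector basis of $\ell_p$, or of $c_0$ if
$p=\infty$.
\end{proof}

A system is comparable with itself exactly when it is an absolute Schauder
decomposition of its closed span, so the case $\cE=\cF$ gives
\cite[Corollary 5]{AKT}.

We turn to tail equivalence. In \cite[Theorem 6]{AKT} each normalized sequence
chosen from a system is assumed to be equivalent to infinitely many of its
tails, with one constant for the whole system. It is enough to have one tail,
with a constant depending on the sequence.

\begin{theo}\label{tail}
Suppose that every subspace of a Banach space $X$ contains a system $\cE$ such
that each sequence of unit vectors $x_j\in E_j$ is equivalent to
$(x_{j+k})_{j=1}^\infty$ for some $k\ge1$. Then $c_0$ or some $\ell_p$,
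$1\le p<\infty$, embeds in $X$.
\end{theo}

\begin{proof}
Given such a system, let $S$ be the product of the unit spheres of the $E_j$.
It is completely metrizable in the product topology, and it is covered by the
closed sets
\[
 S_{k,C}=\Big\{(x_j)\in S:\
 \Big\|\sum_j a_jx_j\Big\|\le C\Big\|\sum_j a_jx_{j+k}\Big\|
 \text{ for all }a\in c_{00}\Big\},
\]
where $k$ and $C$ are positive integers. By Baire's theorem, some $S_{k,C}$
has an interior point. It therefore contains all the sequences in $S$ that
begin with certain fixed vectors $w_1,\dots,w_N$. Put $n_i=N+2ki$ for $i\ge1$.
The indices $n_i$ and $n_i+k$ are all distinct and exceed $N$, so the
coordinates of a member of $S_{k,C}$ at these indices can be prescribed
freely. Taking $a$ supported on $\{n_1,n_2,\dots\}$, we obtain
$(E_{n_i})_i\prec_C(E_{n_i+k})_i$. Thus Theorem \ref{main} applies.
\end{proof}

\end{document}
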